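# Shuffle realizations in super type A by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tsymbaliuk's shuffle realizations of the positive halves of type A super Yangians, of their Drinfeld–Gavarini duals, and of type A quantum loop superalgebras, for all Dynkin diagrams. The proof is a partial fraction expansion at the classical limit, followed by Nakayama's lemma.

## 1. Introduction

**Previous work.** The theorem stated in §2 is due to Tsymbaliuk [T1]. It extends his result [T2] for the distinguished Dynkin diagram. His proof uses specialization maps in the manner of [FHHSY, N1] and takes the PBW theorem for the super Yangian as an input. It treats rank one separately, orders the Kostant partitions, and computes a product formula for specializations of PBW monomials. It then checks, for each pair of roots, that the vanishing forced on a general shuffle element matches that formula. The quantum loop case is stated to be analogous.

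Later work treats other families of algebras.

- Quantum loop groups are handled in [NT1, N2] by the combinatorics of loop words.
- Quantum loop superalgebras are handled in [NT2] by a duality between Serre relations and wheel conditions, which rests on a classification of "shrubs".
- The Drinfeld–Gavarini dual in types ADE is described in [JN], again using specialization maps.

For the Yangian statements with arbitrary parities, I know of no proof other than that of [T1].

**What is new.** The contribution is the proof, which treats the Yangian and quantum loop cases together. Its core has three steps.

1. At the classical limit, the wheel conditions imply that certain residues have no poles (Lemma 3).
2. Every rational function with this property, *symmetric or not*, has a simple partial fraction expansion (Lemma 2). Dropping symmetry lets us remove one root at a time, so two roots never have to be compared.
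3. Nakayama's lemma lifts the expansion to a basis of the shuffle algebra (Proposition 4).

The rank one analysis, the order on Kostant partitions, the product formula and the pairwise vanishing orders are no longer needed. No pairing is used. The PBW theorem for the positive half of the Yangian is a consequence of the argument. The RTT realization in [T1, §2] is neither used nor reproved.

**Borrowed ideas.** The classical spaces of symmetric rational functions, and their filtrations by residues, go back to Feigin and Stoyanovsky [FS]; see also [AK]. Bounding a space of wheel polynomials by degenerating the wheels appears in [FJMM]. Deformation arguments for PBW bases of shuffle algebras appear in [E]. Lemma 1, Lemma 5 (compare [BK, G]) and the appendix are standard in nature. They are proved here so that nothing from [T1] is assumed.

## 2. The theorem

Fix signs $\sigma_1,\dots,\sigma_n\in\{\pm1\}$, the parities of a basis of a superspace $V$. The elements of $I=\{1,\dots,n-1\}$ are called *colours*. Put
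$$c_{ii}=\sigma_i+\sigma_{i+1},\qquad c_{i,i+1}=c_{i+1,i}=-\sigma_{i+1},\qquad c_{ij}=0\ \text{ if }|i-j|>1 .$$
Colour $i$ is *even* ($p_i=0$) if $\sigma_i=\sigma_{i+1}$, and *odd* ($p_i=1$) otherwise. In a superalgebra write
$$[a,b]_\lambda=ab-(-1)^{|a||b|}\lambda\, ba,\qquad [a,b]=[a,b]_1,\qquad \{a,b\}=[a,b]_{-1}.$$

### The algebras

The $\mathbb C[\hbar]$-superalgebra $Y^+$ has generators $e_{i,r}$ ($i\in I$, $r\ge0$) of parity $p_i$. We call $r$ the *mode*. The relations are:

- **(Y1)** $[e_{i,r+1},e_{j,s}]-[e_{i,r},e_{j,s+1}]=\frac{c_{ij}\hbar}2\{e_{i,r},e_{j,s}\}$.
- **(Y2)** $[e_{i,r},e_{j,s}]=0$ if $c_{ij}=0$.
- **(Y3)** $[e_{i,r},[e_{i,s},e_{j,l}]]+(r\leftrightarrow s)=0$ if $i$ is even and $j=i\pm1$.
- **(Y4)** $[[e_{i-1,l},e_{i,0}],[e_{i,0},e_{i+1,m}]]=0$ if $i$ is odd.

This is the positive subalgebra of the super Yangian $Y_\hbar(\mathfrak{sl}(V))$; the appendix proves that identification.

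The $\mathbb C(v)$-superalgebra $U=U_v^>(L\mathfrak{gl}(V))$ has generators $e_{i,r}$ ($i\in I$, $r\in\mathbb Z$) of parity $p_i$, and relations:

- **(U1)** $[e_{i,r+1},e_{j,s}]_{v^{c_{ij}}}=v^{c_{ij}}[e_{i,r},e_{j,s+1}]_{v^{-c_{ij}}}$.
- **(U2)** $[e_{i,r},e_{j,s}]=0$ if $c_{ij}=0$.
- **(U3)** $[e_{i,r},[e_{i,s},e_{j,l}]_{v^{-1}}]_v+(r\leftrightarrow s)=0$ if $i$ is even and $j=i\pm1$.
- **(U4)** $[[[e_{i-1,l},e_{i,r}]_{v^{-1}},e_{i+1,m}]_v,e_{i,s}]+(r\leftrightarrow s)=0$ if $i$ is odd.

A *root* is a nonempty interval $\beta=[a,b]\subset I$. Its parity is $\sum_{i\in\beta}p_i$. For each root $\beta$ and each $r\ge0$, choose a *root vector*
$$e_{\beta,r}=[\cdots[e_{i_1,r_1},e_{i_2,r_2}],\dots,e_{i_\ell,r_\ell}]\in Y^+ .$$
Here $r_1+\dots+r_\ell=r$, and $i_1,\dots,i_\ell$ lists $\beta$ so that every initial segment is an interval. The *Drinfeld–Gavarini dual* $\mathbf Y^+$ is the $\mathbb C[\hbar]$-subalgebra generated by all the $\hbar e_{\beta,r}$.

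Fix any total order on the pairs $(\beta,r)$. An *ordered monomial* $M$ is a finite nondecreasing sequence of pairs in which no pair with $\beta$ odd is repeated. Write $|M|$ for its length and $e_M$ for the corresponding product.

### The shuffle algebras

We treat two cases at once.

| Case | Ring $R$ | Element $\hbar$ | Shift $t^{[m]}$ |
|---|---|---|---|
| rational | $\mathbb C[\hbar]$ | $\hbar$ | $t+m\hbar/2$ |
| trigonometric | the local ring $\mathbb C[v]_{(v-1)}$ | $v-1$ | $v^mt$ |

Let $X$ be a finite set of coloured variables. Its *weight* $\mathbf k\in\mathbb N^I$ counts the variables of each colour, and $|\mathbf k|=|X|$. Two variables are *adjacent* if their colours differ by $1$. Put $\Delta_X=\prod(x-y)$, the product over adjacent pairs in which $x$ has the smaller colour.

Let $\mathcal W_{\mathbf k}$ consist of the functions $F=f/\Delta_X$ with $f\in R[X]$ as follows. The polynomial $f$ is symmetric in the variables of each even colour and skew-symmetric in those of each odd colour. For distinct variables $x,x'$ of colour $i$, it satisfies the *wheel conditions*:

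- **(W1)** If $i$ is even and $y$ has colour $i\pm1$, then $f=0$ at $(x,x',y)=(t^{[1]},t^{[-1]},t)$.
- **(W2)** If $i$ is odd and $u,w$ have colours $i-1,i+1$, then $f=0$ at $(x,x',u,w)=(t^{[1]},t^{[-1]},t,t)$.

Put $\mathcal W=\bigoplus\mathcal W_{\mathbf k}$. In the trigonometric case define $\mathcal S\supset\mathcal W$ in the same way, allowing $f$ to be a Laurent polynomial over $\mathbb C(v)$.

For $x,y$ of colours $i,j$, and for disjoint sets of variables $A,B$, put
$$\zeta(x,y)=\frac{x-y^{[-c_{ij}]}}{x-y},\qquad \zeta(A,B)=\prod_{x\in A,\ y\in B}\zeta(x,y).$$
The shuffle product is the associative product
$$(F\star G)(X)=\sum_{X=A\sqcup B}\epsilon(A,B)\,F(A)\,G(B)\,\zeta(A,B),\tag{1}$$
where $A$ and $B$ have the weights of $F$ and $G$. Variables are listed by increasing colour, and $\epsilon(A,B)$ is the sign of the permutation of odd variables that turns the list $X$ into $(A,B)$. Arguments may also be listed in any other order, at the cost of the corresponding sign. Formula (1) is the product of [T1], normalized as a plain sum over shuffles.

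A *string* of type $\beta$ is a set containing exactly one variable of each colour in $\beta$, and no others. Let $D$ be a partition of $X$ into $|D|$ strings. In the rational case, define $\phi_D(F)$ by substituting in the numerator $f$ the value
$$t_S+(c_{12}+\dots+c_{i-1,i})\hbar/2$$
for the variable of colour $i$ in each string $S\in D$. Call $F$ *good* if $\hbar^{|X|-|D|}$ divides $\phi_D(F)$ for every $D$.

**Theorem.** *Sending $e_{i,r}$ to $x^r$, where $x$ is a single variable of colour $i$, defines algebra homomorphisms $\Psi:Y^+\to\mathcal W$ (rational case) and $\Psi:U\to\mathcal S$. They have the following properties.*

**(a)** *The map $\Psi:Y^+\to\mathcal W$ is injective, and its image in each weight is the set of good elements. The $e_M$ form a $\mathbb C[\hbar]$-basis of $Y^+$.*

**(b)** *We have $\Psi(\mathbf Y^+)=\bigoplus_{\mathbf k}\hbar^{|\mathbf k|}\mathcal W_{\mathbf k}$. In particular, $\mathbf Y^+$ does not depend on the choice of root vectors. The $\hbar^{|M|}e_M$ form a $\mathbb C[\hbar]$-basis of it.*

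**(c)** *The map $\Psi:U\to\mathcal S$ is an isomorphism.*

**Remark on the quartic relations.** In [T1], relations (Y4) and (U4) are listed only when $i\pm1$ are even, and are asserted to follow in the other cases. We impose them at every odd $i$ with $i\pm1\in I$. This gives the intended algebras, and the shorter list does not suffice.

To see this, take $\sigma=(+,-,+,-)$, where the shorter list has only quadratic relations. Choose nonzero $z_1,\dots,z_4$ with $z_1=z_2^{[c_{12}]}$, $z_2=z_3^{[c_{23}]}$ and $z_3=z_4^{[c_{32}]}$. Consider the linear form sending $e_{1,r_1}e_{2,r_2}e_{3,r_3}e_{2,r_4}$ to $\prod z_k^{r_k}$, and words with any other colour sequence to $0$. It kills the ideal of the quadratic relations, but not the quartic relation with all modes zero.

## 3. The homomorphism

**Lemma 1.** *The spaces $\mathcal W$ and $\mathcal S$ are closed under $\star$, and both maps $\Psi$ are well defined.*

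*Proof.* The only unwanted poles in (1) are simple poles between variables of the same even colour. They cancel by symmetry.

On a wheel, name the variables so that $x=t^{[-\sigma_i]}$ and $x'=t^{[\sigma_i]}$. Then $\zeta$ vanishes on every arrow of the cycle $y\to x\to x'\to y$, respectively $u\to x\to w\to x'\to u$. No denominator vanishes identically there. If the wheel lies in $A$ or in $B$, the summand of (1) vanishes by hypothesis. Otherwise some arrow goes from $A$ to $B$, and the summand vanishes again. This proves closure.

From (1) we get
$$[F,G]_\lambda=\sum_{X=A\sqcup B}\epsilon(A,B)F(A)G(B)\bigl(\zeta(A,B)-\lambda\,\zeta(B,A)\bigr).\tag{2}$$
Let $x,y$ have colours $i,j$, and put $c=c_{ij}$ and $q=v^{-c}$. In the rational case,
$$\zeta(x,y)-\zeta(y,x)=\frac{c\hbar}{x-y},\qquad \zeta(x,y)+\zeta(y,x)=2.\tag{3}$$
In the trigonometric case,
$$\zeta(x,y)-q\,\zeta(y,x)=\frac{(1-q^2)\,x}{x-y},\qquad \zeta(x,y)-q^{-1}\zeta(y,x)=\frac{(q^{-1}-q)\,y}{x-y}.\tag{4}$$
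These identities give (Y1), (Y2), (U1) and (U2), summand by summand.

In a Serre relation, the modes multiply the image by a Laurent polynomial symmetric in the two variables $x,x'$ of colour $i$. So we may take all modes to be $0$. Relation (U3) is then unchanged by $v\leftrightarrow v^{-1}$, so we may take its inner bracket to be $[\ ,\ ]_q$. Since $e_{i,0}^2$ maps to $0$, we may replace (Y4) by $[[[e_{i-1,0},e_{i,0}],e_{i+1,0}],e_{i,0}]$.

By (2)–(4), each image is now a scalar multiple of $Q+(-1)^{p_i}Q|_{x\leftrightarrow x'}$, where $\Delta_XQ$ is as follows.

| Relation | Rational | Trigonometric |
|---|---|---|
| cubic | $\dfrac{x+x'-2y}{x-x'}$ | $\dfrac{xx'\,(x+x'-(v+v^{-1})y)}{x-x'}$ |
| quartic | $u-w$ | $u\,xx'(u-w)$ or $w\,xx'(u-w)$ |

The first row is skew-symmetric in $x,x'$, and there $i$ is even. The second row is symmetric, and there $i$ is odd. So all the images vanish. ∎

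## 4. Partial fractions

For each pair $(\beta,r)$, fix a monomial $m_{\beta,r}$ of degree $r$ in the variables of a string $S$ of type $\beta$. Any choice is allowed. Put
$$E_{\beta,r}=E_r(S)=m_{\beta,r}/\Delta_S .$$
For a partition $D$ of $X$ into strings and integers $\mathbf r=(r_S\ge0)_{S\in D}$, put
$$E_{D,\mathbf r}=\prod_{S\in D}E_{r_S}(S).$$

In this section a *function on $X$* means $F=f/\Delta_X$ with $f\in\mathbb C[X]$. No symmetry is assumed, and parities play no role.

For a string $S\subset X$, define
$$\operatorname{Res}_SF=(\Delta_SF)|_{S=t},$$
where all variables of $S$ are set equal to a new variable $t=t_S$. Explicitly,
$$\operatorname{Res}_SF=\pm\frac{f|_{S=t}}{\Delta_{X\setminus S}\ \prod_{y\notin S}(t-y)^{\nu(y)}},\tag{5}$$
where $\nu(y)\le2$ is the number of variables of $S$ adjacent to $y$. Residues along disjoint strings commute.

Call $F$ **tame** if, for every string $S$ and every $y\notin S$ whose colour occurs in $S$, the function $\operatorname{Res}_SF$ has no pole along $t=y$.

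Let $X=X_1\sqcup X_2$, and let $F_1,F_2$ be functions on $X_1,X_2$. Then
$$\operatorname{Res}_S(F_1F_2)=0\quad\text{if $S$ meets both $X_1$ and $X_2$},\tag{6}$$
because some factor of $\Delta_S$ is not cancelled by a pole. It follows that a product of tame functions on disjoint sets is tame. Every function on a single string is tame, since no colour repeats. Hence each $E_{D,\mathbf r}$ is tame.

Write $f|_D$ for the result of setting the variables of each $S\in D$ equal to $t_S$.

**Lemma 2.**

*(i) Every tame function is a linear combination of the $E_{D,\mathbf r}$.*

*(ii) Let $F=f/\Delta_X$ be a nontrivial linear combination of the $E_{D,\mathbf r}$. Among the partitions that occur, let $D$ have the fewest strings. Then $f|_D\ne0$.*

*Proof.* (i) We use induction on $|X|$; the empty case is trivial. Let $F\ne0$ be tame, and fix a variable $z\in X$ of smallest colour. Since $\operatorname{Res}_{\{z\}}F\neq0$, there is a longest string $S\ni z$ with $G=\operatorname{Res}_SF\ne0$. Let $[a,b]$ be its type.

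The function $G$ has no pole along any $t=y$:

- If $y$ has colour at most $b$, then its colour occurs in $S$, and tameness applies.
- If $y$ has colour $b+1$, the pole is at most simple. Its residue is $\operatorname{Res}_{S\cup\{y\}}F$, which is zero by the choice of $S$.
- If $y$ has a larger colour, then $\nu(y)=0$.

Therefore $G=\sum_rt^rG_r$, where the $G_r$ are functions on $X\setminus S$. Each $G_r$ is tame. Indeed, for a string $S'\subset X\setminus S$ we have
$$\sum_rt^r\operatorname{Res}_{S'}G_r=\operatorname{Res}_S\operatorname{Res}_{S'}F,$$
and applying $\operatorname{Res}_S$ creates no pole along $t_{S'}=y$ for $y\notin S\cup S'$.

By induction, $H=\sum_rE_r(S)\,G_r$ is a linear combination of the $E_{D,\mathbf r}$. So $F-H$ is tame, and its residue along $S$ is zero. By (6), subtracting $H$ does not change the residue along any other string through $z$ of length at least $|S|$.

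Repeat this step, treating longer strings first. After finitely many steps, the residues along all strings through $z$ vanish. The residue along $\{z\}$ is the remaining function itself, so that function is zero.

(ii) Apply $\prod_{S\in D}\operatorname{Res}_S$. By (6), it kills $E_{D',\mathbf r}$ unless each string of $D$ lies in a string of $D'$. Since $|D'|\ge|D|$, this forces $D'=D$. The functions $E_{D,\mathbf r}$ go to the distinct monomials $\prod t_S^{r_S}$. So the result is nonzero, and its numerator is $f|_D$. ∎

## 5. A basis of the shuffle algebra

We return to $\mathcal W$, in either case. A bar denotes the value at $\hbar=0$.

**Lemma 3.** *If $F\in\mathcal W_{\mathbf k}$, then $\bar F$ is tame.*

*Proof.* Let $S$ be a string, and let $x\in S$ and $x'\notin S$ have the same colour $i$. Put $\nu=\nu(x')$. By (5), we must show that $(x'-t)^\nu$ divides $\bar f|_{S=t}$.

Let $u,w$ be the variables of $S$ of colours $i-1,i+1$. Exactly $\nu$ of them exist. In $f$, set all other variables of $S$, including $x$, equal to $t$.

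- If $i$ is even, set $u=t^{[1]}$ and $w=t^{[-1]}$. By (W1), the presence of $u$ gives a zero at $x'=t^{[2]}$, and the presence of $w$ gives a zero at $x'=t^{[-2]}$.
- If $i$ is odd, set $u=w=t^{[1]}$. Skew-symmetry gives a zero at $x'=t$. If $\nu=2$, then (W2) gives another at $x'=t^{[2]}$.

In each case the resulting polynomial is divisible by a product of $\nu$ distinct monic factors $x'-t^{[m]}$. Now set $\hbar=0$. ∎

Give each variable degree $1$, and give $e_{i,r}$ degree $r$. Give $\hbar$ degree $1$ in the rational case and degree $0$ in the trigonometric case. We use Nakayama's lemma in the following form.

**(N)** *Let $N$ be a graded $R$-module. In the rational case, assume that its degrees are bounded below. In the trigonometric case, assume that each graded piece is finitely generated. Then any homogeneous elements that span $N/\hbar N$ also span $N$.*

This applies to $\mathcal W_{\mathbf k}$, because the wheel conditions are homogeneous. Each $E_{\beta,r}$ lies in $\mathcal W$, since no colour repeats in a string. Write $E_M$ for the shuffle product of these elements along an ordered monomial $M$.

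**Proposition 4.** *The $E_M$ form an $R$-basis of $\mathcal W$. Moreover, suppose that $\bar f/\Delta_X=\sum\gamma_M\bar E_M$ with $\gamma_M\in\mathbb C$ not all zero. Then there are $M$ and $D$ such that*
$$\gamma_M\ne0,\qquad |D|=|M|,\qquad \bar f|_D\ne0.\tag{7}$$

*Proof.* At $\hbar=0$ we have $\zeta=1$, so the shuffle product is supercommutative. Let $\operatorname{Sym}$ denote the sum over all colour-preserving permutations of $X$, each weighted by its sign on the odd variables. By (1),
$$\overline{E_{\beta_1,r_1}\star\dots\star E_{\beta_m,r_m}}=\pm\operatorname{Sym}E_{D,\mathbf r}\tag{8}$$
whenever the strings of $D$ have types $\beta_1,\dots,\beta_m$ and labels $r_1,\dots,r_m$.

Let $F\in\mathcal W_{\mathbf k}$. By Lemmas 3 and 2(i), $\bar F$ is a linear combination of the $E_{D,\mathbf r}$. Apply $\operatorname{Sym}$, which multiplies $\bar F$ by a positive integer. By (8) and supercommutativity, $\bar F$ is a linear combination of the $\bar E_M$.

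If $\bar F=0$, then $F/\hbar$ still satisfies the conditions defining $\mathcal W$. Thus the $E_M$ span $\mathcal W/\hbar\mathcal W$. By (N), they span $\mathcal W$.

For an ordered monomial there is no cancellation in (8). Indeed, a permutation that preserves $(D,\mathbf r)$ only permutes strings with equal type and label, and such repeated strings are even. Different ordered monomials involve disjoint sets of pairs $(D,\mathbf r)$. So (7) follows from Lemma 2(ii).

In particular, the $\bar E_M$ are linearly independent over $\mathbb C$. Dividing a relation by the largest possible power of $\hbar$ shows that the $E_M$ are linearly independent over $R$. ∎

## 6. Ordered monomials span

In the rational case put $\mathcal A=Y^+$. In the trigonometric case let $\mathcal A$ be the $R$-superalgebra with generators $e_{i,r}$ for $r\ge0$, subject to those instances of (U1)–(U4) that involve only these generators. Restricting to nonnegative modes makes each piece of fixed weight and degree finitely generated. So (N) applies to each weight component of $\mathcal A$.

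In the trigonometric case put $q_i=v^{-c_{i,i+1}}$, and use the root vectors
$$e_{[a,b],r}=[\cdots[e_{a,r},e_{a+1,0}]_{q_a},\dots,e_{b,0}]_{q_{b-1}}.$$

**Lemma 5.** *The $e_M$ span $\mathcal A$ over $R$.*

*Proof.* By (N) we may work in $\mathcal A/\hbar\mathcal A$. We first record three identities there.

(i) *The bracket $[e_{i,r},e_{j,s}]$ depends on the modes only through $r+s$, and it vanishes unless $|i-j|=1$.*

The first assertion is (Y1) or (U1). For $i=j$ even, it makes the bracket both symmetric and skew-symmetric in $r,s$, hence zero. The remaining cases are (Y2) or (U2).

(ii) *$C(r,s,l):=[e_{i,r},[e_{i,s},e_{j,l}]]=0$ for $j=i\pm1$.*

By (i) and the Jacobi identity,
$$C(r,s,l)=C(r,0,s+l)=\pm C(0,r,s+l)=\pm C(0,0,r+s+l).$$
The last term vanishes by the cubic relation if $i$ is even, and because $e_{i,0}^2=0$ if $i$ is odd.

(iii) *$[e_{i,r},[[e_{i-1,l},e_{i,s}],e_{i+1,m}]]=0$.*

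By (ii), this expression equals $\pm[[e_{i-1,l},e_{i,s}],[e_{i,r},e_{i+1,m}]]$. By (i) we may therefore assume $r=s=0$. For odd $i$, use the quartic relation. For even $i$, apply $(\operatorname{ad}e_{i,0})^2$ to $[e_{i-1,l},e_{i+1,m}]=0$ and use (ii).

Now consider an iterated bracket of $e_{a,r_a},\dots,e_{b,r_b}$, taken in this order. It does not depend on the bracketing, because $[[P,P'],P'']=[P,[P',P'']]$ whenever $[P,P'']=0$. Any two neighbours may thus be bracketed first. By (i), the bracket then depends only on $\beta=[a,b]$ and $r=\sum r_i$. Call it $L_{\beta,r}$.

The span of the $L_{\beta,r}$ is stable under every $\operatorname{ad}e_{i,s}$:

- If $i=a-1$ or $i=b+1$, then $[e_{i,s},L_{\beta,r}]=\pm L_{\beta\cup\{i\},r+s}$.
- If $i\notin[a-1,b+1]$, the bracket is zero by (i).
- If $i\in\beta$, form $L_{\beta,r}$ by first bracketing those of the letters of colours $i-1,i,i+1$ that are present. By (i)–(iii), $e_{i,s}$ supercommutes with this inner bracket and with all other letters. So the bracket is zero.

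This span is therefore a Lie superalgebra, and it generates $\mathcal A/\hbar\mathcal A$. The first case also shows that $e_{\beta,r}$ reduces to $\pm L_{\beta,r}$. Modulo products with fewer factors, we can reorder any product of the $L_{\beta,r}$, and discard it if it contains the square of an odd factor. Induction on the number of factors finishes the proof. ∎

## 7. Proof of the theorem

### The Yangian

By (2) and (3), $\Psi(e_{\beta,r})=\pm\hbar^{|\beta|-1}E_{\beta,r}$, where we take $m_{\beta,r}=x_{i_1}^{r_1}\cdots x_{i_\ell}^{r_\ell}$ with $x_i$ of colour $i$. Hence, in weight $\mathbf k$,
$$\Psi(e_M)=\pm\hbar^{|\mathbf k|-|M|}E_M.\tag{9}$$
The $e_M$ span $Y^+$ by Lemma 5, and their images are linearly independent by Proposition 4. So they form a basis, and $\Psi$ is injective.

The images of the generators $\hbar e_{\beta,r}$ of $\mathbf Y^+$ lie in the subalgebra $\bigoplus\hbar^{|\mathbf k|}\mathcal W_{\mathbf k}$. The elements $\Psi(\hbar^{|M|}e_M)=\pm\hbar^{|\mathbf k|}E_M$ form a basis of that subalgebra. This proves (b).

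*Every element of the image is good.* Expand the numerator of the image of a word by (1), and fix $D$. There are $|X|-|D|$ adjacent pairs $x,y$ lying in a common string of $D$. For each such pair, every summand has a factor $x-y\pm\hbar/2$, which $\phi_D$ turns into a multiple of $\hbar$. The only denominators are differences of variables of equal colour. They become $t_S-t_{S'}$ with $S\neq S'$, which are prime to $\hbar$.

*Every good element lies in the image.* Let $F=\sum a_ME_M$ be good, of weight $\mathbf k$. By (9), after subtracting an element of the image, we may assume that no nonzero $a_M$ is divisible by $\hbar^{|\mathbf k|-|M|}$.

Suppose that $F\ne0$, and let $\hbar^d$ be the largest power dividing all the $a_M$. Apply (7) to the reduction of $\hbar^{-d}F$. We obtain $M$ and $D$ with $|D|=|M|$, such that both $a_M$ and $\phi_D(F)$ have $\hbar$-adic valuation exactly $d$. Since $F$ is good, $d\ge|\mathbf k|-|M|$. This contradicts the assumption on $a_M$, and proves (a).

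### The quantum loop superalgebra

Let $\theta$ be the automorphism $e_{i,r}\mapsto e_{i,r+1}$ of $U$. Under $\Psi$ it corresponds to multiplication by $\prod_{x\in X}x$.

By (2) and (4), for any integers $r_a,\dots,r_b$,
$$\Psi\bigl([\cdots[e_{a,r_a},e_{a+1,r_{a+1}}]_{q_a},\dots,e_{b,r_b}]_{q_{b-1}}\bigr)
=\prod_{i=a}^{b-1}(1-q_i^2)\cdot\frac{x_a^{r_a+1}\cdots x_{b-1}^{r_{b-1}+1}\,x_b^{r_b}}{\Delta_S},\tag{10}$$
where $S=\{x_a,\dots,x_b\}$.

*Surjectivity.* By (10), $\Psi(U)$ contains every $E_{\beta,r}$. By Proposition 4 it contains $\mathcal W$. Any element of $\mathcal S$ of fixed weight lies in $\mathcal W$ after multiplication by a nonzero scalar and a power of $\prod_{x\in X}x$. Since $\theta$ is invertible, $\Psi(U)=\mathcal S$.

*Injectivity.* By (10), we can choose the monomials $m_{\beta,r}$ so that $\Psi(e_{\beta,r})$ is a nonzero multiple of $E_{\beta,r+|\beta|-1}$ for all $r\geq 0$. Order the pairs $(\beta,r)$ lexicographically. Then the $e_M$ map to nonzero multiples of distinct basis elements from Proposition 4.

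By Lemma 5, the $e_M$ span the $\mathbb C(v)$-subalgebra of $U$ generated by the nonnegative modes. So $\Psi$ is injective on that subalgebra. A power of $\theta$ moves any element of $U$ into it, and $\theta$ preserves $\ker\Psi$. Hence $\ker\Psi=0$, which proves (c). ∎

## Appendix. $Y^+$ embeds in the full super Yangian

The super Yangian $Y_\hbar(\mathfrak{sl}(V))$ has even generators $h_{i,r}$ and generators $x^\pm_{i,r}$ of parity $p_i$, for $r\ge0$. The $x^\pm_{i,r}$ satisfy (Y1)–(Y4) with $\pm\hbar$ in place of $\hbar$. The remaining, *mixed*, relations are
$$[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},x^\pm_{j,s}]=\pm c_{ij}x^\pm_{j,s},$$
$$[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{c_{ij}\hbar}2\{h_{i,r},x^\pm_{j,s}\}.$$
We show that the map $Y^+\to Y_\hbar(\mathfrak{sl}(V))$, $e_{i,r}\mapsto x^+_{i,r}$, is injective, by the usual Verma module argument. Since $Y^+$ is free over $\mathbb C[\hbar]$, we may extend scalars to $\mathbb C(\hbar)$.

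Let $\widehat Y$ be the algebra defined by the mixed relations alone, and $\mathcal H$ its subalgebra generated by the $h_{i,r}$. For a polynomial $g(z)$, define $x_j^\pm[g]$ linearly by $z^r\mapsto x^\pm_{j,r}$. Put
$$h_i(u)=1+\hbar\sum_{r\ge0}h_{i,r}u^{-r-1},\qquad \psi_{ij}=\frac{u-z+c_{ij}\hbar/2}{u-z-c_{ij}\hbar/2}.$$
Rational functions of $u$ are expanded at $u=\infty$, and $\operatorname{res}_u$ is the coefficient of $u^{-1}$. Comparing coefficients after clearing denominators, the mixed relations say that $\mathcal H$ is commutative and
$$h_i(u)\,x_j^\pm[g]=x_j^\pm[\psi_{ij}^{\pm1}g]\,h_i(u),\qquad
\bigl[x_j^+[g],x_i^-[g']\bigr]=\delta_{ij}\hbar^{-1}\operatorname{res}_u g(u)g'(u)h_i(u).\tag{11}$$

**A module over $\widehat Y$.** Let $T$ be the free algebra on the $x^+_{i,r}$. Define operators on $T$ as follows.

- The $x^+_{i,r}$ act by left multiplication.
- The series $h_i(u)$ acts by the algebra homomorphism $\psi_i:x_j^+[g]\mapsto x_j^+[\psi_{ij}g]$.
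- The $x^-_{i,r}$ kill $1$, and are defined recursively by the second relation in (11).

The operator $h_k(u)\,x_i^-[\psi_{ki}g']\,h_k(u)^{-1}$ satisfies the same recursion as $x_i^-[g']$, so the two are equal. Thus all mixed relations hold on $T$.

**Passing to the quotient.** Let $K=\ker(T\to Y^+)$. By part (a) of the theorem, $K$ is also the kernel of $\Psi$ on $T$. Define $\partial_i:T\to T((u^{-1}))$ by $\partial_i1=0$ and
$$\partial_i\bigl(x_j^+[g]\,\omega\bigr)=\delta_{ij}\,g(u)\,\psi_i(\omega)+(-1)^{p_ip_j}x_j^+[g]\,\partial_i\omega .$$
Induction on word length, using (11), gives in $\widehat Y$
$$[x^-_{i,r},\omega]=-(-1)^{p_i}\hbar^{-1}\operatorname{res}_u u^r(\partial_i\omega)\,h_i(u).$$
Regard $u$ as a variable of colour $i$. Then
$$\Psi(\psi_i\omega)(X)=\frac{\zeta(u,X)}{\zeta(X,u)}\,\Psi(\omega)(X),\qquad
\Psi(\partial_i\omega)(X)=\frac{\Psi(\omega)(u,X)}{\zeta(X,u)}.$$
The first identity is immediate from (1). The second follows by induction on word length, separating in (1) the term with $A=\{u\}$. Both its sides are read as zero if $\omega$ has no letter of colour $i$.

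Hence the coefficients of $\psi_i$ and $\partial_i$ preserve $K$, and $[x^-_{i,r},K]\subset K\mathcal H$ in $\widehat Y$. So $K$ is a submodule of $T$.

The anti-automorphism of $\widehat Y$ that exchanges $x^+_{i,r}$ with $x^-_{i,r}$ and fixes $h_{i,r}$ sends $K$ to a subspace $K^-$. This subspace contains the defining relations among the $x^-_{i,r}$, and $[K^-,x^+_{i,r}]\subset\mathcal HK^-$. Since $K^-$ kills $1$, induction on word length shows that it kills $T$.

Therefore $T/K=Y^+$ is a module over the full super Yangian, in which $\omega\cdot1=\omega$ for every $\omega\in Y^+$. This proves injectivity. ∎
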